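# Right inverses of Hunt processes: the excursion measure without stationary independent increments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savov and Winkel showed that the excursions of a Lévy process away from its minimal right inverse are distributed as excursions away from the supremum, continued until they return to their starting level. We prove this for every real-valued Hunt process that has a right inverse, with no further hypothesis. We also give a necessary and sufficient condition for existence, and verify existence for broad classes of jump processes with measurable coefficients. Finally, a sharp integral test shows that the identity need not hold pathwise, even for Lévy processes.

## 1. Introduction and results

### 1.1 Previous results

A right inverse of a process $X$ is an increasing time change $K$ with $X_{K_x}=x$. Evans [4] introduced right inverses and their excursion theory for symmetric Lévy processes. Winkel [10] treated nonsymmetric processes and partial right inverses. He showed that upward creeping is necessary for existence, and he identified the excursion measure $n^Z$ when $X$ has a Gaussian part or bounded variation. Doney and Savov [3] characterised existence in terms of the Lévy triplet.

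To my knowledge, the strongest result on the excursion measure is that of Savov and Winkel [8, Theorem 1]. For every Lévy process with a partial right inverse,
$$n^Z=\widetilde n^R\oplus\mathbb K.\tag{1}$$
Here $\widetilde n^R$ is the measure of excursions away from the supremum, including the final overshoot, normalised so that the ladder height process has unit drift. The operation $\oplus\mathbb K$ continues an excursion until it returns to its starting level.

The proof in [8] uses the Wiener–Hopf factorisation and a Fourier formula for the entrance law. Neither is available without stationary independent increments. For a general Markov process it is not even clear that creeping occurs, or that there is a ladder excursion measure per unit of height. We prove both facts along with (1).

### 1.2 Setting

Let $X$ be a Hunt process on an interval $E\subset\mathbb R$, with shift operators $\theta_t$. Thus $X$ is càdlàg, strong Markov and quasi-left-continuous (QLC): if stopping times $U_n$ increase to $U$, then $X_{U_n}\to X_U$ a.s. on $\{U<\infty\}$. A cemetery $\partial$ is allowed. In inequalities it counts as smaller than every real number, and $X_\infty=\partial$.

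Fix $[\alpha,\beta]\subset E$ and put $J=[\alpha,\beta)$. Fix $q>0$, and let $\mathbf e$ be an independent exponential time of rate $q$.

Let $\mathbb W$ be the space of càdlàg paths $w$ equipped with a duration $\zeta\in[0,\infty]$, after which they are constant. Write $X[s,t]$ for the path $r\mapsto X_{(s+r)\wedge t}$ with duration $t-s$.

**Right inverses.** A *right inverse from* $a\in J$ is a right-continuous nondecreasing map $k:[a,\beta)\to[0,\infty]$ such that $X_{k(x)}=x$ whenever $k(x)<\infty$. Every path has a least one, $K^a$ (Lemma 5). Under $P_a$ we write $K=K^a$, with $K_{a-}=0$. Our only hypothesis is
$$P_\alpha(K_{\beta-}<\infty)>0.\tag{RI}$$
For a Lévy process this is the existence of a partial right inverse.

Put $T_y=\inf\{t\ge0:X_t=y\}$ and
$$h(x,y)=E_xe^{-qT_y},\qquad g=1-h,\qquad \mathsf d=-\log h.$$
By the strong Markov property, $\mathsf d$ satisfies the triangle inequality. It is a version of the Green metric of [2]. The corresponding length of $[a,b]$ is
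$$\ell(a,b)=\sup\Big\{\sum_i\mathsf d(x_{i-1},x_i):a=x_0<\dots<x_n=b\Big\}.$$

Under (RI), Lemma 6 shows that $\ell$ is a finite atomless measure on $J$. It also shows that $K$ has a deterministic drift measure $\eta(dx)$, and that the excursions $(x,X[K_{x-},K_x])$, $K_{x-}<K_x$, form a Poisson process, stopped at the first excursion of infinite duration. We denote its intensity on $J\times\mathbb W$ by $\nu$. This is the **excursion measure away from the right inverse**.

**Ladder excursions.** Let $M_t=\sup_{s\le t}X_s$ and $M_{0-}=M_0$. The set of record levels is $\mathcal R=\{M_t,M_{t-}:t\ge0\}$. Put
$$\sigma_x=\inf\{t:M_t\ge x\},\qquad \tau_x=\inf\{t:M_t>x\},\qquad \rho_x=\inf\{t\ge\tau_x:X_t=x\}.$$
Let $\mathcal E=\{x\in\mathcal R\cap J:\sigma_x<\rho_x\}$, a countable set. The ladder excursion at $x\in\mathcal E$ is $X[\sigma_x,\tau_x]$. It includes the final overshoot and may have duration zero. Define
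$$m_a=E_a\sum_{x\in\mathcal E}\delta_{(x,X[\sigma_x,\tau_x])},\qquad p(a,x)=P_a(x\in\mathcal R),\qquad p_q(a,x)=E_a[e^{-q\sigma_x};x\in\mathcal R].$$
Under (RI), $p(a,x)$ is the creeping probability $P_a(X_{\tau_x}=x)$, by Lemmas 6 and 7(a).

For a measure $m$ on $J\times\mathbb W$, we obtain $m\oplus\mathbb K$ as follows. Given $(x,w)$ with $\zeta<\infty$, append to $w$ an independent path of $X$ started at $w_\zeta$ and run until $T_x$. Paths with $\zeta=\infty$ are unchanged.

### 1.3 New results

**Theorem 1.** *Let $X$ be any Hunt process on an interval satisfying (RI).*

*(a) (Creeping.) For $\ell$-a.e. $a\in J$,*
$$\lim_{b\downarrow a}\frac1{\ell(a,b)}\int_a^bp(a,x)\,\ell(dx)=1.$$
*There are $a_1,a_2,\ldots\in J$ such that $\sup_jp(a_j,x)=1$ for $\ell$-a.e. $x$.*

*(b) (Excursion measure.) There is exactly one measure $\nu^{\rm lad}$ on $J\times\mathbb W$ that does not charge $\ell$-null sets of levels and satisfies*
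$$m_a(dx,dw)=p(a,x)\,\nu^{\rm lad}(dx,dw)\qquad\text{for all }a\in J.$$
*The excursion measure away from the right inverse is*
$$\nu=\nu^{\rm lad}\oplus\mathbb K.\tag{2}$$

*(c) (Starting times and drift.) For all $a\in J$, $q>0$ and measurable $F,\varphi\ge0$,*
$$E_a\sum_{x\in\mathcal E}e^{-q\sigma_x}F(x,X[\sigma_x,\rho_x])=\int p_q(a,x)F(x,w)\,\nu(dx,dw),\tag{3}$$
$$E_a\int_0^\infty e^{-qt}\varphi(X_t)1_{\{X_t=M_t\in J\}}\,dt=\int p_q(a,x)\varphi(x)\,\eta(dx).\tag{4}$$

Theorem 1 contains (1). For a Lévy process, $\ell$ is a multiple of Lebesgue measure and $\nu=dx\,n^Z$, with paths translated by $x$. By (a) the process creeps, so its ladder height process has positive drift. If this drift is normalised to 1, the potential measure of the ladder height process is $p(0,x)\,dx$ [1, Chapters III and VI]. The compensation formula then gives $\nu^{\rm lad}=dx\,\widetilde n^R$, and (2) becomes (1).

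In the same way, (2) and (8) below give
$$\ell(dx)=q\,\eta(dx)+\int_{\mathbb W}\big(1-e^{-q\zeta}h(w_\zeta,x)\big)\,\nu^{\rm lad}(dx,dw).$$
This extends the formula in [8] for the Laplace exponent of $K$.

The ladder excursions also decide existence. Call $x\in\mathcal R\cap J$ *pending at time $t$* if $x=M_t$ or $\tau_x\le t<\rho_x$. So a pending level is either the current maximum, or a former maximum that $X$ has jumped over and not yet revisited. Let $\mathcal P_t$ be the set of pending levels, and put
$$\mu_a(B)=E_a\,\#(\mathcal P_{\mathbf e}\cap B).$$

**Theorem 2.** *For any Hunt process on an interval, the following are equivalent:*

1. *(RI) holds.*
2. *$\ell(\alpha,\beta)<\infty$.*
3. *There is a finite atomless measure $\lambda$ on $J$ with $\mu_a\le\lambda$ for all $a\in J$.*

*In that case $\ell$ is the least such $\lambda$.*

The next result shows that Theorem 1 applies well beyond Lévy processes, with or without a Gaussian part.

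**Proposition 3.** *Let $X$ be a conservative Hunt process on $\mathbb R$ that solves the martingale problem on $C_b^2$ for*
$$\mathcal Af(x)=\mathsf b(x)f'(x)+\tfrac12\mathsf c(x)f''(x)+\int\big(f(x+u)-f(x)-uf'(x)1_{\{|u|\le1\}}\big)N(x,du).$$
*Suppose that $\mathsf b$, $\mathsf c$ and $N(\cdot,\{|u|>1\})$ are bounded on a neighbourhood $O$ of $[\alpha,\beta]$. Then (RI) holds if one of the following holds for all $x\in O$ and $0<r\le1$.*

*(a) $\mathsf c(x)\ge c_0>0$ and $N(x,\{|u|>r\})\le\overline N(r)$, where $\int_0^1r\overline N(r)\,dr<\infty$.*

*(b) $\mathsf c(x)=0$; $N(x,du)=k(x)|u|^{-1-\gamma_-}du$ on $[-1,0)$, with $k$ bounded above and away from $0$; and $N(x,(r,\infty))\le Cr^{-\gamma_+}$. Here $1<\gamma_-<2$ and $\gamma_+<2\gamma_--2$.*

The threshold in (b) is sharp already for Lévy processes [3, Corollary 4].

One might hope to prove Theorem 1 by matching the two families of excursions on the same path. The following test shows that they can be entirely different.

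**Proposition 4.** *Let $X$ be a Lévy process with a nonzero Gaussian part and Lévy measure $\Pi$. For every $x>0$,*
$$P_0(K_x=\tau_x<\infty)>0\iff\int_0^1u^2\log(1/u)\,\Pi(du)<\infty.$$
*If the integral diverges, then a.s., at every level $x$ carrying an excursion away from $K$, the process has exceeded $x$ before time $K_{x-}$.*

Our proof of Theorem 1 compares masses instead. Fatou's lemma gives an inequality between the discounted entrance laws (§4). A differentiation argument shows that no mass is lost (§5). The Markov property then identifies the measures (§6).

## 2. The minimal right inverse

The construction in the next lemma is that of Evans [4].

**Lemma 5.** *The least right inverse $K^a$ exists and consists of stopping times. If $a\le b\le x<\beta$ and $K^a_{b-}\le t<\infty$, then*
$$K^a_x\le t+K^b_x\circ\theta_t,\qquad\text{with equality if }t\le K_b^a.\tag{5}$$
*For $a<b\le\beta$ we have $X_{K_{b-}}=b$, $P_a$-a.s. on $\{K_{b-}<\infty\}$, and*
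$$E_ae^{-qK_{b-}}=e^{-\ell(a,b)}.\tag{6}$$

*Proof.* For a finite set $\pi$, let $T^\pi$ be the first time by which $X$ has visited the points of $\pi$ in increasing order. This stopping time increases with $\pi$. Let $D\subset J$ be countable and dense. Take finite sets $\pi_n\uparrow D\cap(a,b)$ and put $S_b=\lim_nT^{\pi_n}$.

If $S_b<\infty$, then $T^{\pi_n}<S_b$ for all $n$, so $X_{S_b-}=b$. Hence $b\mapsto S_b$ is strictly increasing as long as it is finite. By right-continuity of $X$, the map $K^a_x=S_{x+}$ is a right inverse. Every right inverse $k$ satisfies $S_b\le k(b-)$. Therefore $K^a$ is the least one, it does not depend on $D$, and $K^a_{b-}=S_b$.

Following $K^a$ below $b$ and $t+K^b\circ\theta_t$ from $b$ onwards gives a right inverse from $a$. This proves the inequality in (5). If $t\le K_b^a$, then $K^a-t$ is a right inverse from $b$ for the shifted path, which gives equality.

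By QLC, $X_{S_b}=b$ a.s. on $\{S_b<\infty\}$. So $S_b=\lim_nT^{\pi_n\cup\{a,b\}}$, $P_a$-a.s. For a partition $\pi=\{x_i\}$ of $[a,b]$, the strong Markov property gives $E_ae^{-qT^\pi}=\prod_ih(x_{i-1},x_i)$. Since $D$ may be chosen to contain the interior points of any given partition, (6) follows. ∎

In particular, (RI) is equivalent to $\ell(\alpha,\beta)<\infty$, whatever the value of $q$. Put $\xi=\beta\wedge\inf\{x:K_x=\infty\}$.

**Lemma 6.** *Assume (RI). Then*
$$P_x(K_x=\tau_x=0)=1\qquad\text{for every }x\in J,\tag{7}$$
*and $\ell$ is a finite atomless measure on $J$ with full support. There are a finite atomless measure $\eta$ and a $\sigma$-finite measure $\nu$ such that, under each $P_a$:*

- *the continuous part of $dK$ on $[a,\xi)$ is $\eta$;*
- *the excursions form a Poisson process with intensity $\nu$ restricted to levels $\ge a$, stopped at its first point with $\zeta=\infty$.*

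*Proof.* Under $P_x$, the stopping time $U=K^x_x$ is finite with positive probability, by (6). On $\{U<\infty\}$ we have $X_U=x$, and $U\circ\theta_U=0$ by (5). The strong Markov property gives $P_x(U=0)=1$. Since $\tau_x\le K_x$, this proves (7).

The length $\ell$ is additive by the triangle inequality, and $\ell(a,b)\ge\mathsf d(a,b)>0$ for $a<b$. The function $\ell(\alpha,\cdot)$ is left-continuous by (6), and right-continuous by (6) and (7).

Next we show that $K_{\xi-}<\infty$ a.s. For a partition $\{x_i\}$ of $[a,\beta]$, the sum
$$\sum_i1_{\{K_{x_{i-1}-}<\infty\}}\big(1-e^{-q(K_{x_i-}-K_{x_{i-1}-})}\big)$$
has mean at most $\ell(a,\beta)$, by (5) and (6). On $\{K_{\xi-}=\infty\}$ it tends to infinity along dyadic partitions, because $t\mapsto 1-e^{-qt}$ is subadditive. By Fatou's lemma this event is null. So if $\xi<\beta$, level $\xi$ carries an infinite excursion.

Whenever $\xi<\beta$, restart the construction with an independent process of law $P_\xi$. Each attempt reaches $\beta$ with probability at least $e^{-\ell(\alpha,\beta)}$, so finitely many attempts suffice. Collect their excursions in a point measure $\mathcal N$, and their continuous parts in a finite atomless measure $\mathcal C$.

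By (5) and (7), $\mathcal N$ has at most one point per level, and a.s. none at a given level $b$. Apply (5) and the strong Markov property at $K_{b-}$ in the attempt that passes $b$. The part of $(\mathcal N,\mathcal C)$ above $b$ is then seen to be independent of the part below $b$, and distributed as the construction started from $b$.

A marked point process with independent increments and no fixed atoms is Poisson [5, Theorem 12.10]. A continuous process with independent increments is Gaussian [5, Theorem 13.4], and hence deterministic if it is monotone. So $\mathcal N$ is Poisson and $\mathcal C$ is deterministic, consistently in $a$. Stopping at the first infinite excursion recovers the first attempt. ∎

The exponential formula and (6) give
$$\ell(dx)=q\,\eta(dx)+\int_{\mathbb W}(1-e^{-q\zeta})\,\nu(dx,dw).\tag{8}$$
In particular, the null sets of $\ell$ do not depend on $q$. The compensation formula gives
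$$E_a\sum_{x:K_{x-}<K_x}e^{-qK_{x-}}F(x,X[K_{x-},K_x])=\int_{\{x\ge a\}}e^{-\ell(a,x)}F\,d\nu.\tag{9}$$

For Borel $f:E\cup\{\partial\}\to[0,1]$, define
$$\ell^f(dx)=qf(x)\,\eta(dx)+\int_{\mathbb W}\Big(\int_0^\zeta qe^{-qr}f(w_r)\,dr\Big)\nu(dx,dw).$$
By (8), $\ell^f+\ell^{1-f}=\ell$.

The interval $[0,K_{b-})$ consists of excursion intervals and a remainder. On the remainder, Lebesgue measure is the image under $K$ of $\eta$ restricted to $[a,b\wedge\xi)$. Since $T_b\le K_{b-}$ a.s., (9) yields
$$E_a[f(X_{\mathbf e});\mathbf e<T_b]\le E_a[f(X_{\mathbf e});\mathbf e<K_{b-}]=\int_a^be^{-\ell(a,x)}\ell^f(dx)\le\ell^f[a,b).\tag{10}$$

## 3. Record levels

This section does not assume (RI). Fix $a\in J$. For an interval $I=[u,v)\subset[a,\beta)$, put
$$A_I=\{\sigma_u\le\mathbf e,\ X_{\sigma_u}\in I\}.$$
For an interval $B$ of the same form, let $\mathcal D_n(B)$ be its partition into $2^n$ equal half-open intervals.

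**Lemma 7.**

*(a) For fixed $u\in[a,\beta]$, we have $X_{\sigma_u}=M_{\sigma_u}=\min(\mathcal R\cap[u,\infty))$, $P_a$-a.s. on $\{\sigma_u<\infty\}$.*

*(b) Almost surely, $\mathcal P_{\mathbf e}\cap I\ne\emptyset$ implies $A_I$. Moreover, $\mu_a(I)=E_a[\mu_{X_{\sigma_u}}(I);A_I]$.*

*(c) For every finite measure $\lambda$,*
$$\limsup_n\sum_{I\in\mathcal D_n(B)}P_a(A_I)\lambda(I)\le\int_Bp_q(a,x)\,\lambda(dx).$$

*(d) We have $m_a\oplus\mathbb K=E_a\sum_{x\in\mathcal E}\delta_{(x,X[\sigma_x,\rho_x])}$. Almost surely, whenever $x\in\mathcal E$ and $\tau_x\le t<\rho_x$, the path is bounded away from $x$ on $[\tau_x,t]$.*

*Proof.* (a) The claim is clear if $u=a$ or $M_{\sigma_u-}<u$. Otherwise $\tau_y\uparrow\sigma_u$ as $y\uparrow u$, with $X_{\tau_y}\in[y,u)$. Then $X_{\sigma_u}=u$ by QLC.

(b) By (a), the record levels $\ge u$ are exactly those of the path shifted by $\sigma_u$. This gives the first claim. The second follows from the strong Markov property and the lack of memory of $\mathbf e$.

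(c) Let $I_n(x)\in\mathcal D_n(B)$ contain $x$. If $A_{I_n(x)}$ occurs infinitely often, then $x$ lies in the closure of $\{M_t:t\le\mathbf e\}$. So $x\in\mathcal R$ and $\sigma_x\le\mathbf e$. Hence $\limsup_nP_a(A_{I_n(x)})\le p_q(a,x)$. Integrate against $\lambda$, using the reverse Fatou lemma.

(d) If $x\in\mathcal E$ and $\tau_x<\rho_x$, then $\tau_x$ is a jump time of $M$ and $x=M_{\tau_x-}$. The jump times can be enumerated by stopping times, and the strong Markov property at these times gives the first claim. For the second, let $U_j$ be the first time after such a jump at which $|X-x|\le1/j$. By QLC, $U_j\uparrow\rho_x$ a.s. ∎

For $a<b\le\beta$, let $Y=M_{\sigma_b-}$. Put $R=\rho_Y$ on $\{\sigma_b<\infty,\ Y<b\}$, and $R=\infty$ otherwise. Thus $R$ is the stopping time at which $X$, having passed $b$ by a jump, returns to its previous maximum. Splitting a hitting time at first passage is an idea used in [3, 8].

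**Lemma 8.** *For $\alpha\le a<b\le\beta$,*
$$g(a,b)\le\mu_a[a,b)+E_a[g(Y,b);R\le\mathbf e].\tag{11}$$

*Proof.* We have $g(a,b)=P_a(T_b>\mathbf e)$. By the strong Markov property at $R$, the last term of (11) bounds $P_a(T_b>\mathbf e,\ R\le\mathbf e)$.

Suppose that $T_b>\mathbf e$ and $R>\mathbf e$. If $\sigma_b>\mathbf e$, then $M_{\mathbf e}\in[a,b)$ is pending. If $\sigma_b\le\mathbf e$, then $X_{\sigma_b}\ne b$, so $Y<b$ a.s. by Lemma 7(a). In that case $\tau_Y=\sigma_b\le\mathbf e<\rho_Y$, and $Y$ is pending. Either way, $\mathcal P_{\mathbf e}$ meets $[a,b)$. ∎

## 4. The upper bound and the existence criterion

Put $\mu_a^f(B)=E_a[f(X_{\mathbf e})\,\#(\mathcal P_{\mathbf e}\cap B)]$.

**Lemma 9.** *Under (RI), $\mu_a^f(dx)\le p_q(a,x)\,\ell^f(dx)$ for all $a\in J$ and Borel $0\le f\le1$.*

*Proof.* For $I=[u,v)$, let $A_I'$ be the event that $A_I$ occurs and $X$ does not visit $v$ during $[\sigma_u,\mathbf e]$. The strong Markov property at $\sigma_u$ and (10) give
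$$E_a[f(X_{\mathbf e});A_I']\le P_a(A_I)\,\ell^f(I).$$

Let $z\in\mathcal P_{\mathbf e}\cap B$, and let $I_n=[u_n,v_n)\in\mathcal D_n(B)$ contain $z$. Then $A_{I_n}$ occurs by Lemma 7(b). Also $v_n>z$ and $v_n\to z$.

If $z=M_{\mathbf e}$, then $v_n$ is not visited by time $\mathbf e$. Otherwise $X\le z$ before $\tau_z$, and $X$ is bounded away from $z$ on $[\tau_z,\mathbf e]$ by Lemma 7(d). In both cases $A'_{I_n}$ occurs for all large $n$.

Distinct levels eventually lie in distinct intervals, so a.s.
$$\#(\mathcal P_{\mathbf e}\cap B)\le\liminf_n\sum_{I\in\mathcal D_n(B)}1_{A_I'}.$$
Fatou's lemma and Lemma 7(c) give the asserted inequality on every half-open interval $B\subset[a,\beta)$, and hence on all Borel sets. ∎

**Proof of Theorem 2.** Conditions 1 and 2 are equivalent by (6). They imply condition 3 with $\lambda=\ell$, by Lemmas 6 and 9. It remains to show that condition 3 implies $\ell(a,b)\le\lambda[a,b)$.

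Fix $b$. For $a\in[\alpha,b)$ put
$$g_b(a)=g(a,b),\qquad\lambda_b(a)=\lambda[a,b),\qquad Q\varphi(a)=E_a[\varphi(Y);R\le\mathbf e].$$
By Lemma 7(b), $\mu_a(I)\le P_a(A_I)\lambda(I)$. So Lemma 7(c) gives
$$\mu_a[a,b)\le E_a\lambda(\mathcal R\cap[a,b))\le\lambda_b(a)-Q\lambda_b(a).$$
The second inequality holds because $\lambda$ is atomless and $\mathcal R$ misses $(Y,b)$ when $R<\infty$. With (11), we obtain $g_b-\lambda_b\le Q(g_b-\lambda_b)$. Iterating,
$$g_b-\lambda_b\le Q^ng_b\qquad\text{for all }n.$$

Let $R_0=0$ and $R_{n+1}=R_n+R\circ\theta_{R_n}$. Then
$$Q^ng_b(a)=P_a(R_n\le\mathbf e,\ X\text{ does not visit }b\text{ during }[R_n,\mathbf e]).$$
Suppose that $R_n\le\mathbf e$ for all $n$. We have $X_{R_n}\in[a,b)$, while $X\ge b$ at the intermediate stopping times $R_n+\sigma_b\circ\theta_{R_n}$. By QLC, $X=b$ at time $\lim_nR_n\le\mathbf e$. Thus a.s. only finitely many of the events above occur, and $Q^ng_b(a)\to0$.

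It follows that $g(a,b)\le\lambda[a,b)$ for all $a<b$. Refining a partition increases the sum that defines $\ell$. Since $\mathsf d=-\log(1-g)$ and $\lambda$ is atomless, letting the mesh tend to zero gives $\ell(a,b)\le\lambda[a,b)$. ∎

## 5. No mass is lost

Assume (RI). All our objects transform naturally under increasing homeomorphisms of the line. By Lemma 6 we may therefore assume in this section that $\ell$ is Lebesgue measure on $J$. Then $g(x,y)\le\mathsf d(x,y)\le y-x$ for $\alpha\le x\le y\le\beta$.

**Lemma 10.** *For a.e. $a\in J$, $\displaystyle\liminf_{b\downarrow a}\frac{\mu_a[a,b)}{b-a}\ge1$.*

*Proof.* We show that, for a.e. $a$, the left side of (11) is asymptotic to $b-a$ and its last term is $o(b-a)$.

*Step 1: differentiation.* This is a one-sided form of metric differentiation (cf. [6]). Put $\Delta(x,y)=y-x-\mathsf d(x,y)\ge0$. The triangle inequality gives
$$\Delta(x,z)\ge\Delta(x,y)+\Delta(y,z),\qquad x\le y\le z.$$
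Call $a$ *good* if for every $\varepsilon>0$ there are $c\in(a,\beta]$ and $\delta\in(0,c-a)$ such that
$$0\le\Delta(a,c)-\Delta(y,c)\le\varepsilon(y-a)\qquad\text{for }a\le y\le a+\delta.\tag{12}$$

Almost every $a$ is good. Indeed, given $\varepsilon,\varepsilon'>0$, the definition of $\ell$ provides a partition of $[\alpha,\beta]$ with $\sum_i\Delta(x_{i-1},x_i)<\varepsilon\varepsilon'$. On $[x_{i-1},x_i]$ the function $\Delta(\cdot,x_i)$ is nonincreasing, with total decrease $\Delta(x_{i-1},x_i)$. So outside a set of total measure at most $\varepsilon'$, these functions have a derivative of modulus less than $\varepsilon$. At such points (12) holds with $c=x_i$. Let $\varepsilon'\downarrow0$, and then let $\varepsilon\downarrow0$ along a sequence.

Fix a good $a$. By superadditivity and (12), $\Delta(a,b)=o(b-a)$. Hence
$$g(a,b)\sim b-a\qquad\text{as }b\downarrow a.\tag{13}$$

*Step 2: overshoots are small.* Fix $s\in(0,1)$ and $\varepsilon\in(0,1-s)$, and take $c,\delta$ as in (12). For $y\in E$ put $H(y)=h(y,c)/h(a,c)$. Then (12) says that
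$$e^{(1-\varepsilon)(y-a)}\le H(y)\le e^{y-a}\qquad\text{for }a\le y\le a+\delta.$$

Let $a<b\le a+\delta$, $u=a+s(b-a)$ and $W=X_{\sigma_u}$. Since $\sigma_u\le T_u\wedge T_c$, the strong Markov property gives
$$E_a\big[H(W)-h(W,u)H(u);\ \sigma_u\le\mathbf e\big]=1-h(a,u)H(u)\le1-e^{-\varepsilon(u-a)}\le\varepsilon(b-a).$$
The integrand is nonnegative by the triangle inequality. On $\{b\le W\le a+\delta\}$ it is at least
$$e^{(1-\varepsilon)(b-a)}-e^{s(b-a)}\ge(1-\varepsilon-s)(b-a).$$
Therefore
$$P_a(\sigma_u\le\mathbf e,\ b\le W\le a+\delta)\le\frac{\varepsilon}{1-\varepsilon-s}.$$

As $b\downarrow a$, we have $\sigma_u\downarrow\tau_a=0$ a.s. by (7). So $P_a(W>a+\delta)\to0$ by right-continuity. Since $\varepsilon$ is arbitrary, $P_a(\sigma_u\le\mathbf e,\ W\ge b)\to0$.

*Step 3: conclusion.* On $\{R\le\mathbf e,\ Y<u\}$ we have $\sigma_u=\sigma_b\le\mathbf e$ and $W\ge b$. Using $g(Y,b)\le b-Y$, we get
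$$\frac{E_a[g(Y,b);R\le\mathbf e]}{b-a}\le1-s+P_a(\sigma_u\le\mathbf e,\ W\ge b).$$
Let $b\downarrow a$ and then $s\uparrow1$. The last term of (11) is thus $o(b-a)$, and (13) completes the proof. ∎

**Lemma 11.** *Under (RI), $\mu_a^f(dx)=p_q(a,x)\,\ell^f(dx)$ for every $a\in J$ and Borel $0\le f\le1$.*

*Proof.* By Lemma 9, $\mu_a$ has a density that is at most $p_q(a,\cdot)$. By Lemma 7(a,b),
$$\mu_a[x,b)\ge p_q(a,x)\,\mu_x[x,b)\qquad\text{for }a\le x<b.$$
Lemma 10 and Lebesgue's differentiation theorem show that the density is at least $p_q(a,x)$ for a.e. $x$. Hence
$$\mu_a^f+\mu_a^{1-f}=\mu_a=p_q(a,\cdot)\,\ell=p_q(a,\cdot)\,(\ell^f+\ell^{1-f}).$$
All these measures are finite. Lemma 9, applied to both $f$ and $1-f$, now forces equality. ∎

## 6. Proof of Theorem 1

**Part (a).** We have $p_q\le p\le1$ and $\mu_a=p_q(a,\cdot)\,\ell$, so the limit follows from Lemma 10.

Let $p^*$ be the $\ell$-essential supremum of the family $\{p(a,\cdot):a\in J\}$. It is the supremum of a countable subfamily. For $\ell$-a.e. $a$, the $\ell$-averages of $p^*$ over $[a,b)$ tend to 1 by the limit just proved. They also tend to $p^*(a)$ by Lebesgue's theorem. So $p^*=1$ a.e.

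**Part (c).** Lemma 11 and a monotone class argument give, for measurable $\Phi\ge0$,
$$E_a\sum_{x\in\mathcal P_{\mathbf e}}\Phi(x,X_{\mathbf e})=\int p_q(a,x)\,q\,\Phi(x,x)\,\eta(dx)+\int p_q(a,x)\int_0^\zeta qe^{-qr}\Phi(x,w_r)\,dr\,\nu(dx,dw).\tag{14}$$

Let $n_1$ and $n_2$ be the measures defined by the left and right sides of (3). Both are carried by $\{\zeta>0\}$. For measurable $G\ge0$ on $J\times\mathbb W$, put
$$VG(x,w)=\int_0^\zeta qe^{-qr}G(x,\theta_rw)\,dr,\qquad\Phi_G(x,y)=1_{\{y\ne x\}}E_yG(x,X[0,T_x]),$$
where $\theta_rw$ has duration $\zeta-r$. We first show that $n_1(VG)=n_2(VG)$.

*The ladder side.* Fix $t$. Almost surely, $\rho_x=t+T_x\circ\theta_t$ for every $x\in\mathcal P_t$. If $\tau_x\le t<\rho_x$, this holds by definition. If $x=M_t$, apply (7) at the stopping time $U=t+T_x\circ\theta_t$. This gives $t\le\tau_x\le U$, so $\rho_x=U$.

Consequently, the levels $x\in\mathcal E$ with $\sigma_x\le t<\rho_x$ are a.s. exactly those in $\mathcal P_t\setminus\{X_t\}$. The countable set $\mathcal P_t$ is determined by the path up to time $t$. Fubini's theorem and the Markov property give
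$$n_1(VG)=\int_0^\infty qe^{-qt}E_a\sum_{x\in\mathcal P_t\setminus\{X_t\}}G(x,X[t,\rho_x])\,dt=E_a\sum_{x\in\mathcal P_{\mathbf e}}\Phi_G(x,X_{\mathbf e}).\tag{15}$$

*The right inverse side.* Under $P_\alpha$, let $L_t=\inf\{x:K_x>t\}$, an adapted process. Fix $t$. On $\{L_t<\beta\}$, the level $x=L_t$ satisfies $K_{x-}\le t\le K_x$. Put $U=t+T_x\circ\theta_t$. Clearly $K_x\ge U$, while (5) and (7) give $K_x\le U$ a.s.

By (9) and the Markov property at $t$, it follows that
$$\int e^{-\ell(\alpha,x)}VG\,d\nu=E_\alpha[\Phi_G(L_{\mathbf e},X_{\mathbf e});L_{\mathbf e}<\beta].$$
The right side is unchanged if $G(x,w)$ is replaced by $\Phi_G(x,w_0)$. We may also multiply $G$ by any nonnegative measurable function of $x$. Therefore
$$n_2(VG)=\int p_q(a,x)\int_0^\zeta qe^{-qr}\Phi_G(x,w_r)\,dr\,\nu(dx,dw).\tag{16}$$

Since $\Phi_G$ vanishes on the diagonal, (14)–(16) give $n_1(VG)=n_2(VG)$.

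*Removing $V$.* Taking $G=1$ and using (8) shows that $n_i(1-e^{-q\zeta})<\infty$ for $i=1,2$. Let $G$ be bounded, and put $G_s(x,w)=1_{\{\zeta>s\}}G(x,\theta_sw)$. Then $n_1$ and $n_2$ agree on
$$\frac{VG-e^{-qs}VG_s}{qs}=\frac1s\int_0^{s\wedge\zeta}e^{-qr}G(x,\theta_rw)\,dr.$$
Take $G=1_{\{\zeta>\varepsilon\}}\psi(x,w_{t_1},\dots,w_{t_k})$, with $\varepsilon>0$ and $\psi\ge0$ bounded and continuous. As $s\downarrow0$, the expression above tends to $G$ and is dominated by $\|\psi\|_\infty1_{\{\zeta>\varepsilon\}}$. Thus $n_1(G)=n_2(G)$. These functions determine the measures, which proves (3).

*The drift.* For $G=1_{\{w_0=x\}}$ we have $\Phi_G=0$. So by (16), the last term of (14) vanishes whenever $\Phi$ is carried by the diagonal. Moreover, $X_t\in\mathcal P_t$ if and only if $X_t=M_t\in J$. Taking $\Phi(x,y)=\varphi(x)1_{\{y=x\}}$ in (14) gives (4).

Since $\nu$ and $\eta$ do not depend on $q$, both identities hold for every $q>0$.

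**Part (b).** Let $q\downarrow0$ in (3). Monotone convergence and Lemma 7(d) give
$$m_a\oplus\mathbb K=p(a,\cdot)\,\nu.\tag{17}$$
Define $\nu^{\rm lad}$ as the image of $\nu$ under the map that stops $w$ at time $\zeta\wedge\inf\{r\ge0:w_r>x\}$. By (8), it does not charge $\ell$-null sets of levels.

The same map sends $X[\sigma_x,\rho_x]$ to $X[\sigma_x,\tau_x]$. So (17) gives $m_a=p(a,\cdot)\,\nu^{\rm lad}$. Substituting this into (17),
$$p(a,\cdot)\,(\nu^{\rm lad}\oplus\mathbb K)=p(a,\cdot)\,\nu\qquad\text{for all }a\in J.$$
By (a), the sets $\{p(a_j,\cdot)>0\}$ cover $J$ up to an $\ell$-null set. On each of them we may divide by $p(a_j,\cdot)$. This proves (2), and it also proves the uniqueness of $\nu^{\rm lad}$. ∎

## 7. Proof of Proposition 3

We construct a small $\delta>0$ and a bounded, uniformly continuous $\phi\ge0$ with the following properties:

- $\phi$ is $C^2$ on $\{0<|r|<2\delta\}$, and $\phi(r)\le|r|$ for $r\le0$;
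- $m:=\inf_{|r|\ge\delta}\phi(r)>0$;
- $\mathcal A[\phi(\cdot-y)](x)\le-1$ whenever $y\in[\alpha,\beta]$ and $0<|x-y|<\delta$.

To see that this suffices, apply Dynkin's formula up to the exit from $\{\varepsilon<|\cdot-y|<\delta\}$. This is justified by approximating $\phi$ uniformly with $C_b^2$ functions that agree with it near the closure of $\{\varepsilon<|r|<\delta\}$. Let $\varepsilon\downarrow0$ and use QLC. For the exit time $S$ from $\{0<|\cdot-y|<\delta\}$ we obtain
$$E_xS+m\,P_x(X_S\ne y)\le\phi(x-y).\tag{18}$$
Thus $g(x,y)\le(q+1/m)(y-x)$ for $0<y-x<\delta$. Hence $\ell(\alpha,\beta)<\infty$, and (RI) holds.

**Case (a).** Put $\Gamma(r)=\int_{r\wedge1}^1\overline N(u)\,du$, which is integrable. For $A\ge1$ define
$$\psi(0)=0,\qquad\psi'(r)=\Big(1-A\int_0^r(1+\Gamma(v))\,dv\Big)^+,\qquad\phi(r)=\psi(|r|).$$
Then $\psi$ is concave and nondecreasing, with $\psi\le1$ and $\psi'\le1$. For $r\ne0$, concavity gives
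$$\phi(r+u)-\phi(r)-u\phi'(r)\le2(|u|-|r|)^+.$$
So for small $r=x-y\neq0$,
$$\mathcal A[\phi(\cdot-y)](x)\le C+2\Gamma(|r|)-\tfrac12c_0A\,(1+\Gamma(|r|)),$$
with $C$ independent of $A$. Choose $A$ large, and then $\delta$ small.

**Case (b).** Increasing $\gamma_+$ if necessary, assume that $\gamma_+>\gamma_--1$. Since $\gamma_+<2\gamma_--2$, we can choose $\vartheta\in(0,\gamma_--1)$ and $\kappa\in(0,1)$ with
$$1+\kappa-\gamma_-<\vartheta-\gamma_+<0.\tag{19}$$
For $r\ge0$ put
$$\phi(r)=(r\wedge1)^\vartheta,\qquad\phi(-r)=\int_0^r(1-z^\kappa)^+dz.$$
This function is concave on each half-line. Jumps with $|u|>1$ contribute $O(1)$ to the generator, so we consider only $|u|\le1$. All estimates are uniform in $y$.

First let $x-y=r\downarrow0$. The formula for the fractional derivative of a power, with $\boldsymbol\Gamma$ denoting Euler's function, reads
$$\int_0^\infty\big((r-u)_+^\vartheta-r^\vartheta+\vartheta ur^{\vartheta-1}\big)\frac{du}{u^{1+\gamma_-}}=\frac{\boldsymbol\Gamma(-\gamma_-)\boldsymbol\Gamma(1+\vartheta)}{\boldsymbol\Gamma(1+\vartheta-\gamma_-)}\,r^{\vartheta-\gamma_-}.$$
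The constant is negative, because $-\gamma_-\in(-2,-1)$ and $1+\vartheta-\gamma_-\in(-1,0)$. The values of $\phi$ on the negative half-line add $O(r^{1-\gamma_-})$. The drift and the restriction to $u\le1$ add $O(r^{\vartheta-1})$. Positive jumps contribute at most $0$, by concavity. So the generator tends to $-\infty$.

Now let $x-y=-r$ with $r\downarrow0$. Every negative jump contributes at most $0$, and those of size at most $r$ together contribute at most $-cr^{1+\kappa-\gamma_-}$, for some $c>0$. Positive jumps $u\le r$ contribute at most $0$. Those with $u>r$ contribute at most
$$2\int_{(r,1]}u^\vartheta N(x,du)=O(r^{\vartheta-\gamma_+}).$$
The drift contributes $O(1)$. By (19), the generator again tends to $-\infty$. Any small $\delta$ therefore works. ∎

## 8. Proof of Proposition 4

For fixed $x$, we have $K_x=\tau_x<\infty$ a.s. exactly when no excursion at a level below $x$ is infinite or exceeds $x$. As for random cutouts [7], the Poisson property gives
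$$P_0(K_x=\tau_x<\infty)=\exp\Big(-\int_0^xn^Z(\sup w>s\text{ or }\zeta=\infty)\,ds\Big).\tag{20}$$
Here $n^Z(\zeta=\infty)<\infty$. Let $\Pi_H$ be the Lévy measure of the ascending ladder height process. By (1),
$$n^Z(\sup w>s)=\int_{(0,\infty)}P_y(\tau_s<T_0)\,\Pi_H(dy).$$

We use three standard facts. Let $U_\pm$ be the renewal measures of the two ladder height processes, and let bars denote upper tails.

- With a Gaussian part, both ladder height processes have positive drift. So $U_\pm$ have bounded, continuous, positive densities on $[0,\infty)$ [1, Chapters III and VI].
- The Green function formula for the half-line [1, Theorem VI.20] bounds the mean exit time from $(0,s)$, started at $y$, by $C\,U_-[0,y]\,U_+[0,s]$.
- Vigon's identity [9] states that $\overline\Pi_H(y)=c\int_0^\infty\overline\Pi(y+z)\,U_-(dz)$, for a constant $c>0$.

We claim that $P_y(\tau_s<T_0)\asymp y/s$ for $0<y<s$ and $s$ small. The upper bound is (18) in case (a), with target level $0$ and $\delta=s$, since $\psi(s)\ge s/2$ for small $s$.

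For the lower bound, let $S$ be the exit time from $(0,s)$. The first two facts give $E_yS\le Cys$. Let $X'$ be obtained from $X$ by replacing each jump $u$ with $(u\wedge s)\vee(-1)$. Then $X'_S\le2s\,1_{\{X_S\ge s\}}$. The mean increment of $X'$ per unit time is at least
$$-C-\int_s^1\overline\Pi(u)\,du=-o(1/s).$$
Wald's identity gives $2s\,P_y(X_S\ge s)\ge y-o(1)y\ge y/2$ for small $s$. On $\{X_S\ge s\}$ we have $\tau_s=S<T_0$ a.s., by (7). This proves the claim.

Consequently, for small $s$,
$$n^Z(\sup w>s)\asymp\int(1\wedge y/s)\,\Pi_H(dy)=\frac1s\int_0^s\overline\Pi_H(y)\,dy.$$
So (20) is positive if and only if $\int_0^1\overline\Pi_H(y)\log(1/y)\,dy<\infty$. By the first and third facts,
$$1+\overline\Pi_H(y)\asymp1+\int_y^1\overline\Pi(u)\,du\qquad\text{as }y\downarrow0.$$
Fubini's theorem turns the condition into $\int_0^1u^2\log(1/u)\,\Pi(du)<\infty$.

Finally, by the compensation formula, the expected number of excursion levels $x$ such that $X\le x$ on $[0,K_{x-})$ is $\int P_0(K_x=\tau_x<\infty)\,\nu(dx,dw)$. This is zero when the integral diverges. ∎
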